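\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\cL}{\mathscr L}
\newcommand{\cV}{\mathscr V}
\newcommand{\cD}{\mathscr D}
\newcommand{\cM}{\mathcal M}
\newcommand{\dd}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}^+}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Sharp decay for non-accretive Schr\"odinger operators]{Sharp exponential decay of eigenfunctions of non-accretive Schr\"odinger operators}
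\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the decay rate of eigenfunctions of $(-i\nabla+\A)^2+V$ with complex $V$. On any open set, the factor $1/3$ in the Agmon-type estimate of Krej\v{c}i\v{r}\'{\i}k, Raymond, Royer and Siegl can be replaced by $1/\sqrt2$, and by no larger number. For slowly varying fields the rate improves to $\Re\sqrt{V+\Tr\B-\lambda}$. On $\R^d$ we obtain an anisotropic estimate for every discrete eigenvalue. We prove that it is optimal in every dimension and near every admissible potential: decay with a larger exponent is destroyed by an arbitrarily small perturbation of $V$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and motivation}
Let $\Omega\subset\R^d$ be open. We study the Dirichlet eigenfunctions of
\begin{equation}\label{op}
\cL=(-i\nabla+\A)^2+V\qquad\text{in}\qquad L^2(\Omega),
\end{equation}
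where $\A$ is real, $V$ is complex and $\Re V$ may be unbounded from below. For real $V$ and $\A=0$, eigenfunctions decay according to the metric $(V-\lambda)_+\,dx^2$ \cite{Ag}, and ground states satisfy a matching lower bound \cite{CS}.

Krej\v{c}i\v{r}\'{\i}k, Raymond, Royer and Siegl \cite{KRRS} constructed \eqref{op} under the coercivity condition \eqref{A} below. They proved \cite[Thm.~2.8]{KRRS} that
\begin{equation}\label{old}
e^{\frac{1-\eps}3\dd_{\rm Ag}}\psi\in L^2(\Omega),
\end{equation}
where $\dd_{\rm Ag}$ is the distance in the metric $(\mu_\lambda)_+\,dx^2$ and
\[
\mu_\lambda:=\gamma_1|V|-\gamma_2-\Re\lambda-|\Im\lambda|
\]
is assumed uniformly positive at infinity.

The strongest later estimate for unbounded potentials that we know of is due to Gerhat and Siegl \cite{GS}. For $\A=0$ and $\Re V\ge0$ they admit weights $e^W$ with
\[
|\nabla W|\le a(\Re V)^{1/2}+b|\Im V|^{1/2}+C,\qquad sa^2+b^2<\frac s{1+s^2},
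\]
for some constant $s>0$. This gives optimal exponents in one-dimensional examples. The leading term is at most $((\Re V+s|\Im V|)/(1+s^2))^{1/2}$, which reaches $\Re\sqrt V$ only where $|\arg V|=2\arctan s$. They also allow rougher coefficients than we do. Sharp rates are further known for decaying complex potentials \cite{Ito} and for one-dimensional semiclassical wells \cite{AFHR}.

\subsection{About the main results}

\subsubsection{The constant and the metric}
With no new hypothesis, we show that the best constant in \eqref{old} is $1/\sqrt2$ (Theorem~\ref{T1}). For slowly varying fields we obtain the rate $\Re\sqrt{V+\Tr\B-\lambda}$, where $\Tr\B$ is the lowest Landau level of $\B=d\A$ (Theorem~\ref{T2}). The argument of $V$ may vary, and $V$ need not be accretive.

\subsubsection{The magnetic field}
On $\R^d$ this rate is relevant only along $\ker\B$. In the other directions it can be multiplied by any constant (Theorem~\ref{T3}). This covers all discrete eigenvalues, including those between Landau levels. For constant fields, Gaussian decay under analyticity assumptions goes back to \cite{Er,Na}.

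\subsubsection{Optimality}
For complex potentials in dimension $d\ge2$, a matching lower bound for each individual potential is false (Remark~\ref{ex}). We prove that the estimate is nevertheless attained after an arbitrarily small perturbation of any given potential. Theorem~\ref{T4} thus decides, up to a borderline case, which weights give a stable decay estimate on $\R^d$. We do not settle the borderline case. Nor do we find the optimal metric when both $\partial\Omega$ and the magnetic field extend to infinity.

\subsubsection{Methods}
Section~\ref{S3} refines the weighted coercivity of \cite{AH,KRRS}. Its multiplier has half the argument of the potential, a choice made in dimension one in \cite{AFHR}. Section~\ref{S4} uses limit operators, in the spirit of \cite{HM,RR}. In Section~\ref{S5} we place weak scatterers along a geodesic and choose their strengths by Cauchy's inequality.

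\subsection{Examples of applications}
For $-\frac{d^2}{dx^2}-x^2+ix^3$, the model example of \cite{KRRS}, we get $e^{c|x|^{5/2}}\psi\in L^2(\R)$ for all $c<\sqrt2/5$, where \eqref{old} gives $c<2/15$.

In $\R^3$, take a constant field of strength $b>0$ along the third axis, and let $V,\nabla V\to0$ at infinity. For every discrete eigenvalue $\lambda$ and all $\eps,K>0$, we get
\[
|\psi(x)|\le C\exp\big(-(1-\eps)\Re\sqrt{b-\lambda}\,|x_3|-K|(x_1,x_2)|\big).
\]

\subsection{Organisation of the paper}
The theorems are stated in Section~\ref{S2}. Section~\ref{S3} treats arbitrary open sets. Sections~\ref{S4} and~\ref{S5} contain the upper and lower bounds on $\R^d$. Appendix~\ref{App} lists the standard facts that we use.

\section{Main results}\label{S2}

\subsection{Assumptions}
Throughout, $V=V_1+iV_2\in C^1(\overline\Omega;\C)$ and $\A\in C^2(\overline\Omega;\R^d)$. We set $P=-i\nabla+\A$, $B_{kl}=\partial_kA_l-\partial_lA_k$ and
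\[
m=\sqrt{1+|\B|^2+|V|^2},\qquad\Phi=V_2/m,\qquad\Psi=\B/m.
\]
For matrices, $|\cdot|$ is the Hilbert--Schmidt norm, $J:\B$ is the corresponding scalar product, and $\|\cdot\|$ is the operator norm. Open balls are denoted by $D(x,r)$.

The following three conditions appear in \cite{KRRS}. The first is the hypothesis of \eqref{old}: for some $\gamma_1>0$ and $\gamma_2\in\R$,
\begin{equation}\label{A}\tag{A}
\frac{V_2^2+\frac1{12d}|\B|^2}m+V_1-9\big(|\nabla\Phi|^2+|\nabla\Psi|^2\big)\ge\gamma_1|V|-\gamma_2.
\end{equation}
The other two, which together imply \eqref{A}, are that as $|x|\to\infty$,
\begin{align}
|\nabla V|+|\nabla\B|&=o(m^{3/2}),\label{S}\tag{S}\\
(V_1)_-&=o(m).\label{N}\tag{N}
\end{align}

Let $\cV$ be the completion of $C_0^\infty(\Omega)$ for the norm $\|Pu\|+\|(1+|V|)^{1/2}u\|$. We call $\psi$ a \emph{root function} for $\lambda$ if there are $\psi_0=0,\psi_1,\dots,\psi_n=\psi$ in $\cV$ with $(\cL-\lambda)\psi_k=\psi_{k-1}$ in distributions. Under \eqref{A}, this includes the algebraic eigenspace of the realisation in \cite{KRRS}.

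A \emph{weight} is a real function that belongs to $W^{1,\infty}(\Omega\cap D(0,R))$ for all $R$. As is implicit in \cite{KRRS}, Agmon distances are taken to be bounded on bounded sets, so they are weights.

Finally, with $\Tr\B=\frac12\operatorname{tr}\sqrt{\B^T\B}$, put
\[
q=V+\Tr\B-\lambda,\qquad\kappa=\Re\sqrt q=\sqrt{(|q|+\Re q)/2}.
\]

\subsection{Arbitrary open sets}

\begin{theorem}\label{T1}
Suppose \eqref{A}. Let $W$ be a weight with $\mu_\lambda-2|\nabla W|^2\ge\delta>0$ outside a ball. Then $e^W\psi\in L^2(\Omega)$ for every root function $\psi$ for $\lambda$. In particular, \eqref{old} holds with $1/\sqrt2$ in place of $1/3$. It is false in general with any larger constant.
\end{theorem}

\begin{theorem}\label{T2}
Suppose \eqref{S} and $\liminf_{|x|\to\infty}\kappa^2/m>0$. Let $\eps\in(0,1)$, and let $W$ be a weight with $|\nabla W|\le(1-\eps)\kappa$ outside a ball. Then $e^W\psi\in L^2(\Omega)$ for every root function $\psi$ for $\lambda$.
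\end{theorem}

\begin{remark}
Under \eqref{N}, limits of $q/m$ along sequences with $m\to\infty$ are non-zero and have non-negative real part. The condition on $\kappa$ then only excludes $\lambda\in\zeta+[0,\infty)$, where $\zeta$ is a finite cluster value of $V+\Tr\B$ at infinity. If $m\to\infty$, it holds for every $\lambda$.
\end{remark}

\subsection{The whole space}
Let $\Omega=\R^d$ and suppose \eqref{S}. Consider the Banach space
\[
\cD=\{u:\ P^2u,\ mu\in L^2\},\qquad\|u\|_{\cD}=\|P^2u\|+\|mu\|.
\]
We call $\lambda$ a \emph{Fredholm eigenvalue} if $\cL-\lambda:\cD\to L^2$ is Fredholm of index zero and not injective. If \eqref{N} also holds, then $\cD$ is the operator domain of \cite{KRRS} and its norm is equivalent to the graph norm \cite[Thm.~2.4, Lem.~3.6, Prop.~3.9]{KRRS}. In that case every discrete eigenvalue is a Fredholm eigenvalue.

For $M\ge1$, let $\dd_M(x,x')$ be the distance associated with the metric
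\begin{equation}\label{metric}
|\xi|_{M,x}^2=\kappa(x)^2|\xi|^2+M\,\frac{|\B(x)\xi|^2}{m(x)},
\end{equation}
and let $\dd_M(x)=\dd_M(x,0)$.

\begin{theorem}\label{T3}
Let $\Omega=\R^d$, suppose \eqref{S}, and let $\lambda$ be a Fredholm eigenvalue. For all $M\ge1$ and $\eps\in(0,1)$, every root function for $\lambda$ satisfies
\[
|\psi(x)|\le Ce^{-(1-\eps)\dd_M(x)}.
\]
\end{theorem}

To state the converse, let $X$ be the Banach space of all $w\in C^1(\R^d;\C)$ such that $m^{-1}|w|+m^{-3/2}|\nabla w|$ tends to $0$ at infinity, normed by the supremum of this quantity. Adding $w\in X$ to $V$ preserves \eqref{S}, \eqref{N} and $\cD$. Put
\[
\rho=m^{-1/2},\qquad\psi^*(x)=\sup_{D(x,\rho(x))}|\psi|.
\]

\begin{theorem}\label{T4}
Under the hypotheses of Theorem~\ref{T3}, let $W:\R^d\to\R$ be locally bounded, and set
\[
\ell(W)=\inf_{M\ge1}\ \limsup_{|x|\to\infty}\frac{W(x)}{\dd_M(x)}.
\]
\begin{enumerate}
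\item[(i)] If $\ell(W)<1$, then $e^W\psi^*$ is bounded whenever $w\in X$, $\psi\in\cD$ and $(\cL+w)\psi=\lambda\psi$.
\item[(ii)] If $\ell(W)>1$, then there are $w\in X$ of arbitrarily small norm and $\psi\in\cD$ with $(\cL+w)\psi=\lambda\psi$ such that $e^W\psi^*$ is unbounded.
\end{enumerate}
\end{theorem}

When $\B=0$, all the $\dd_M$ equal the distance $\dd$ of the metric $(\Re\sqrt{V-\lambda})^2dx^2$. Part (ii) then shows that $(1-\eps)\dd$ cannot be replaced by $(1+\eps)\dd$ on any unbounded set.

\begin{remark}\label{ex}
The perturbation is necessary. Let $V=e^{i\alpha}x_1^2+e^{-i\alpha}x_2^2$ on $\R^2$, with $0<\alpha<\pi/2$. The Gaussian eigenfunction has modulus $\exp(-\frac12\cos(\frac\alpha2)|x|^2)$. On the diagonal, $\dd(x)\le(\frac12\sqrt{\cos\alpha}+o(1))|x|^2$, and $\sqrt{\cos\alpha}<\cos\frac\alpha2$.
\end{remark}

\section{Weighted coercivity and decay on open sets}\label{S3}

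\subsection{Weighted coercivity estimates}
Write $Q(u,v)=\langle Pu,Pv\rangle+\int(V-\lambda)u\bar v$. Let $t$ be a bounded weight. Let $J$ be a $C^1$ field of real skew-symmetric matrices with $\|J\|\le1-\eta$, where $\eta>0$, and put $(\dv J)_l=\sum_k\partial_kJ_{kl}$. For $p\ge0$ define
\begin{multline*}
\mathcal E(p)=\Re(V-\lambda)+t\Im(V-\lambda)+\tfrac12J:\B\\
-p^2-\big(|t|p+\tfrac12|\nabla t|\big)^2-\|J\|\,|\nabla t|\,p-\frac{|\dv J|^2}{4\eta}.
\end{multline*}
This function on $\Omega$ decreases with $p$.

\begin{proposition}\label{coer}
For every weight $W$ and every $u\in C_0^\infty(\Omega)$,
\[
\Re Q\big(u,(1+it)e^{2W}u\big)\ge\int_\Omega\mathcal E(|\nabla W|)\,|e^Wu|^2.
\]
\end{proposition}

\begin{proof}
Put $v=e^Wu$, $a=t\nabla W+\frac12\nabla t$ and $\Pi=P+a$. Direct computation gives
\begin{align*}
\Re\langle Pu,P(e^{2W}u)\rangle&=\|Pv\|^2-\|v\nabla W\|^2,\\
\Re\langle Pu,P(ite^{2W}u)\rangle&=\int\nabla(te^{2W})\cdot\Re(\bar uPu)=2\Re\langle Pv,av\rangle.
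\end{align*}
The left-hand side of the claim therefore equals
\begin{equation}\label{id}
\|\Pi v\|^2+\int\big(\Re(V-\lambda)+t\Im(V-\lambda)-|\nabla W|^2-|a|^2\big)|v|^2.
\end{equation}
The magnetic field of $\A+a$ is $\widetilde\B=\B+dt\wedge dW$, which is locally bounded. For smooth $v$, the current $\mathbf j=\Re(\bar v\,\Pi v)$ satisfies, in distributions,
\[
\partial_k\mathbf j_l-\partial_l\mathbf j_k=\widetilde B_{kl}|v|^2+2\Im(\overline{\Pi_kv}\,\Pi_lv).
\]
Multiplying by $J_{kl}/2$, summing and integrating by parts, we get
\[
\int\tfrac12J:\widetilde\B\,|v|^2\le(1-\eta)\|\Pi v\|^2+\int|\dv J||v||\Pi v|\le\|\Pi v\|^2+\frac{\|v\dv J\|^2}{4\eta}.
\]
This extends by density to our $v$. It remains to insert it in \eqref{id} and to use $\frac12J:(dt\wedge dW)=\nabla t\cdot J\nabla W$.
\end{proof}

\begin{lemma}\label{agmon}
Suppose \eqref{A} or \eqref{S}. Let $W$ be a weight such that $|\nabla t|+|\nabla J|+|\nabla W|\le Cm^{1/2}$, and $\mathcal E(|\nabla W|)\ge\delta>0$ outside a ball. Then $e^W\psi\in L^2(\Omega)$ for every root function $\psi$ for $\lambda$.
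\end{lemma}

\begin{proof}
Either hypothesis gives $|\nabla\Psi|^2\le\frac12|\B|^2/m+C(1+|V|)$. By \cite[Lem.~3.4]{KRRS},
\[
\int\frac{|\B|^2}m|u|^2\le3d\|Pu\|^2+\|u\nabla\Psi\|^2,\qquad u\in C_0^\infty(\Omega).
\]
Hence $\|m^{1/2}u\|\le C\|u\|_{\cV}$. Proposition~\ref{coer} therefore extends to $u\in\cV$ for the bounded weights $W_n=\max(-n,\min(W,n))$.

Suppose inductively that $e^W\psi_{k-1}\in L^2$, and take $u=\psi_k$. Since $|\nabla W_n|\le|\nabla W|$, and $W$ and $\mathcal E$ are bounded on the exceptional ball,
\[
\delta\|e^{W_n}\psi_k\|^2\le C+C\|e^{W_n}\psi_{k-1}\|\,\|e^{W_n}\psi_k\|
\]
with $C$ independent of $n$. As $e^{W_n}\le1+e^W$, Fatou's lemma gives $e^W\psi_k\in L^2$.
\end{proof}

\subsection{Choice of the multipliers}

\begin{proof}[Proof of Theorem~\ref{T1}]
Take $t=\sin(\pi\Phi/2)$, $J=\Psi/(6d)$ and $\eta=5/6$. By \eqref{A}, $|\nabla\Phi|^2+|\nabla\Psi|^2\le Cm$, so the gradient bounds of Lemma~\ref{agmon} hold. We have
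\[
|t|\le1,\quad tV_2\ge\frac{V_2^2}m,\quad\tfrac12J:\B=\frac{|\B|^2}{12d\,m},\quad\|J\|\le\frac16,\quad\frac{|\dv J|^2}{4\eta}\le|\nabla\Psi|^2.
\]
Put $\tau=\cos(\pi\Phi/2)$ and $\sigma=\frac\pi4|\nabla\Phi|$. Then $|\nabla t|=2\tau\sigma$ and $t^2+\tau^2=1$, so
\begin{align*}
(|t|p+\tau\sigma)^2+\tfrac13\tau\sigma p-p^2
&=-\tau^2p^2+2(|t|+\tfrac16)\tau\sigma p+\tau^2\sigma^2\\
&\le\big((|t|+\tfrac16)^2+\tau^2\big)\sigma^2\le(\tfrac76)^2\sigma^2\le|\nabla\Phi|^2.
\end{align*}
With \eqref{A}, this gives $\mathcal E(p)\ge\mu_\lambda-2p^2$, and Lemma~\ref{agmon} applies. If $\mu_\lambda$ is uniformly positive at infinity, we may take $W=(1-\eps)\dd_{\rm Ag}/\sqrt2$.

For sharpness, take $V=ix^2$ on $\R$ and $\A=0$. Then \eqref{A} holds with $\gamma_1=1$, and $\dd_{\rm Ag}\sim x^2/2$. The eigenfunction $\exp(-e^{i\pi/4}x^2/2)$ has modulus $\exp(-x^2/(2\sqrt2))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
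For large $|x|$ we have $cm\le\kappa^2\le|q|\le Cm$. There we take
\[
t=\tan(\tfrac12\arg q)=\frac{\Im q}{|q|+\Re q},
\]
and we cut $t$ off inside a ball. Since $\Tr$ is a norm, $q$ is locally Lipschitz. Thus $t$ is bounded and $|\nabla t|=o(m^{1/2})$ by \eqref{S}. For large $|x|$,
\[
\Re q+t\Im q=|q|=(1+t^2)\kappa^2.
\]
Let $J=(1-\eta)\Psi(\eta^2+\Psi^T\Psi)^{-1/2}$. This is a smooth function of $\Psi$, so $|\nabla J|=o(m^{1/2})$. The inequality $s^2(\eta^2+s^2)^{-1/2}\ge s-\eta$ gives $\frac12J:\B\ge\Tr\B-C\eta m$. Therefore
\[
\mathcal E(|\nabla W|)\ge|q|-(1+t^2)(1-\eps)^2\kappa^2-C\eta m-o(m)\ge(\eps c-C\eta-o(1))m.
\]
We fix $\eta$ small and apply Lemma~\ref{agmon}.
\end{proof}

\section{Limit operators and anisotropic decay}\label{S4}

From now on the hypotheses of Theorem~\ref{T3} are in force.

\subsection{Rescaling}
For $x\in\R^d$, write $\rho=\rho(x)\le1$ and define
\[
(U_xu)(y)=\exp\Big(i\rho\int_0^1\A(x+s\rho y)\cdot y\,ds\Big)\,u(x+\rho y).
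\]
Then $\rho^2U_x(\cL-\lambda)=H_xU_x$, where
\begin{gather*}
H_x=(-i\nabla+\A_x)^2+\rho^2\big(V(x+\rho y)-\lambda\big),\\
(\A_x)_l(y)=\sum_ky_k\int_0^1s\rho^2B_{kl}(x+s\rho y)\,ds.
\end{gather*}
Let $\cM$ be the compact set of cluster points of $(\B,V-\lambda)/m$ at infinity. For $(\beta,z)\in\cM$, put
\begin{gather*}
(\A_\beta)_l=\tfrac12\sum_k\beta_{kl}y_k,\qquad P_\beta=-i\nabla+\A_\beta,\qquad H_{\beta,z}=P_\beta^2+z,\\
\kappa_\infty=\Re\sqrt{z+\Tr\beta},\qquad|y|_M^2=\kappa_\infty^2|y|^2+M|\beta y|^2.
\end{gather*}
By \eqref{S}, $\nabla\rho\to0$ at infinity. Hence $m(x+\rho y)/m(x)\to1$ locally uniformly in $y$. If $|x_n|\to\infty$ and $(\B,V-\lambda)(x_n)/m(x_n)\to(\beta,z)$, it follows from \eqref{S} that the electric and magnetic potentials of $H_{x_n}$ converge in $C^1_{\rm loc}$ to those of $H_{\beta,z}$. We then say that $(x_n)$ \emph{has limit} $(\beta,z)$. Every sequence tending to infinity has such a subsequence.

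\begin{lemma}\label{lim}
There is $C_0$ such that $\|H_{\beta,z}^{-1}\|\le C_0$ for all $(\beta,z)\in\cM$. There is $\kappa_0>0$ such that $\kappa_\infty\ge\kappa_0$ whenever $\ker\beta\ne\{0\}$. Outside a ball, $cm|\xi|^2\le|\xi|_{M,x}^2\le C_Mm|\xi|^2$. If $(x_n)$ has limit $(\beta,z)$, then
\begin{equation}\label{dist}
\dd_M\big(x_n,x_n+\rho(x_n)y\big)\to|y|_M\quad\text{locally uniformly in }y.
\end{equation}
\end{lemma}

\begin{proof}
A bounded sequence in $\cD$ whose supports escape to infinity is weakly null. The Fredholm property therefore gives $\|mu\|\le C_0\|(\cL-\lambda)u\|$ for all $u\in\cD$ vanishing on a sufficiently large ball. Taking $u=U_{x_n}^{-1}v$ with $v\in C_0^\infty$, we obtain $\|v\|\le C_0\|H_{\beta,z}v\|$. Since $H_{\beta,z}$ is normal, it is invertible with the stated bound.

If $\ker\beta\ne\{0\}$, the spectrum of $P_\beta^2$ is $[\Tr\beta,\infty)$, so $\kappa_\infty>0$. Thus $|\cdot|_M$ is a norm for every $(\beta,z)\in\cM$. Compactness gives $\kappa_0$ and the bounds on the metric. The rescaled metrics converge locally uniformly to the norm $|\cdot|_M$, which yields \eqref{dist}.
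\end{proof}

\begin{lemma}\label{liou}
Let $(\beta,z)\in\cM$. If $H_{\beta,z}v=0$ and $|v(y)|\le e^{(1-\eps)|y|_M}$, then $v=0$.
\end{lemma}

\begin{proof}
Split $y=y_\parallel+y_\perp$ with $y_\parallel\in\ker\beta$ and $y_\perp\perp\ker\beta$. Let $\phi(y_\perp)$ be one of the Landau eigenfunctions described in Appendix~\ref{App}, with eigenvalue $E\ge\Tr\beta$. The function $v_\phi=\int v\bar\phi\,dy_\perp$ satisfies
\[
(-\Delta+z+E)v_\phi=0\quad\text{on }\ker\beta,\qquad|v_\phi|\le Ce^{(1-\eps)\kappa_\infty|y_\parallel|}.
\]
If $\ker\beta=\{0\}$, then $z+E\ne0$ by Lemma~\ref{lim}, so $v_\phi=0$.

Otherwise $\Re\sqrt{z+E}\ge\kappa_\infty>0$, because $|\zeta|+\Re\zeta$ is non-decreasing in $\Re\zeta$. The decaying fundamental solution of $-\Delta+z+E$ and its gradient are then $O(e^{-\kappa'|y_\parallel|})$ at infinity for all $\kappa'<\kappa_\infty$. Convolving the equation with it gives $v_\phi=0$ again.

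So, for fixed $y_\parallel$, the product of $v$ with a Gaussian in $y_\perp$ has all its moments equal to zero. Its Fourier transform is entire, hence $v=0$.
\end{proof}

\subsection{Agmon-type estimates}

\begin{proposition}\label{sup}
Given $M\ge1$ and $\eps\in(0,1)$, there are $R$ and $C$ with the following property. If $|W(x)-W(x')|\le(1-\eps)\dd_M(x,x')$ for all $x,x'$, and $u$ is continuous with $e^Wu$ bounded, then
\[
\|e^Wu\|_\infty\le C\|e^Wm^{-1}(\cL-\lambda)u\|_\infty+C\sup_{|x|\le R}e^W|u|.
\]
\end{proposition}

\begin{proof}
Suppose the estimate fails for $R=C=n$, with $W_n$ and $u_n$ normalised by $\|e^{W_n}u_n\|_\infty=1$. Choose $x_n$ with $e^{W_n(x_n)}|u_n(x_n)|\ge\frac12$. Then $|x_n|>n$ for $n>2$, and we may assume that $(x_n)$ has a limit $(\beta,z)$.

Let $v_n=e^{W_n(x_n)}U_{x_n}u_n$. By \eqref{dist}, locally uniformly,
\[
|v_n(y)|\le e^{(1-\eps)|y|_M+o(1)},\qquad H_{x_n}v_n\to0.
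\]
By interior estimates, a subsequence converges in $C^1_{\rm loc}$ to a solution of $H_{\beta,z}v=0$ with $|v(0)|\ge\frac12$. This contradicts Lemma~\ref{liou}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Assume inductively that $\psi_{k-1}$ obeys the bound. Interior estimates for $H_x$ give
\[
|\psi_k(x)|\le Cm(x)^{d/4}\|\psi_k\|+C\|\psi_{k-1}\|_\infty.
\]
Since $|\nabla\log m|=o(m^{1/2})$, Lemma~\ref{lim} shows that $m^{d/4}\le Ce^{(1-\eps)\dd_M}$. Hence $e^{W_n}\psi_k$ is bounded for
\[
W_n=(1-\eps)\min(\dd_M,2n-\dd_M).
\]
Proposition~\ref{sup} bounds it uniformly in $n$, and we let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}(i)]
Multiplication by $w\in X$ is compact from $\cD$ to $L^2$, so Theorem~\ref{T3} applies to $V+w$. The function $\kappa^2$ is Lipschitz in $q$. By Lemma~\ref{lim}, the ratio of the metrics \eqref{metric} for $V+w$ and for $V$ therefore tends to $1$ at infinity. Also, $\dd_M$ has uniformly bounded oscillation on the balls $D(x,\rho(x))$. Thus $\psi^*\le Ce^{-(1-\eps)\dd_M}$ for all $M$ and $\eps$.
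\end{proof}

\section{Optimality}\label{S5}

\subsection{A holomorphic family of eigenfunctions}
Let $\psi_\circ\in\cD$ be an eigenfunction for $\lambda$, and let $D_0$ be a ball on whose closure $\psi_\circ$ has no zero.

\begin{lemma}
There is $\chi\in C_0^\infty(D_0)$ such that $T=\cL-\lambda+\chi:\cD\to L^2$ is invertible.
\end{lemma}

\begin{proof}
The index of $T$ is zero for every $\chi$. Choose $\chi$ minimising $\dim\ker T$, and suppose this dimension is positive. Take non-zero $u\in\ker T$ and $v\perp\operatorname{Ran}T$. By unique continuation, neither vanishes on an open set, so $\langle\chi'u,v\rangle\ne0$ for some $\chi'\in C_0^\infty(D_0)$.

For small $\tau$, the operator $T+\tau\chi'$ is uniformly bounded below on a closed complement of $\ker T$. The projection onto $\ker T$ along this complement is thus injective on $\ker(T+\tau\chi')$, and it is onto by minimality. So there are $u_\tau=u+O(\tau)$ in $\ker(T+\tau\chi')$. Pairing the equation with $v$ gives $\tau\langle\chi'u_\tau,v\rangle=0$, a contradiction for small $\tau\ne0$.
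\end{proof}

Let $\mathcal B$ be a small open ball about $0$ in $X$. For $w\in\mathcal B$, the operators $(T+w)^{-1}:L^2\to\cD$ are uniformly bounded and holomorphic in $w$. Put
\[
\psi_w=(T+w)^{-1}(\chi\psi_\circ).
\]
As $w\to0$, $\psi_w\to\psi_\circ$ in $C^1_{\rm loc}$. After shrinking $\mathcal B$, no $\psi_w$ has a zero on $\overline{D_0}$, and
\begin{equation}\label{eig}
(\cL+\widetilde w)\psi_w=\lambda\psi_w,\qquad\widetilde w=w+\chi(1-\psi_\circ/\psi_w).
\end{equation}
Moreover, $\widetilde w\to0$ in $X$ as $w\to0$.

We measure the size of $\psi_w$ weakly. Let $\mathcal T_x$ be the set of $f\in C_0^1(D(x,\rho(x)))$ with $|f|+\rho(x)|Pf|\le\rho(x)^{-d}$, and let
\[
N_x(u)=\sup_{f\in\mathcal T_x}|\langle u,f\rangle|\le Cu^*(x).
\]
The function $x\mapsto N_x(\psi_w)$ is lower semicontinuous. It is positive by \eqref{eig} and unique continuation, so it has a positive minimum on every compact set.

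\subsection{Lower bounds for the limit operators}
Let $(\beta,z)\in\cM$ and $\|\varpi\|_\infty\le1/(2C_0)$. For $\varphi\in L^2$, let $g_\varphi$ be the unique $L^2$ solution of $(H_{\beta,z}+\varpi)^*g=\varphi$.

\begin{lemma}\label{green}
\emph{(a)} If $d\ge2$ and $|p|>1$, then $g_\varphi(p)\ne0$ for some $\varphi\in C_0^\infty(D(0,1))$.

\emph{(b)} There are $\varphi\in C_0^\infty(D(0,1))$, a constant $C$ and, for each $\eps>0$, a number $L_0$, all independent of $(\beta,z)$, with the following property. If $\beta Y=0$, $|Y|=L\ge L_0$ and $\|\varpi\|_\infty\le e^{-2\eps L}$, then
\[
|g_\varphi|\ge e^{-(\kappa_\infty+\eps)L}\quad\text{and}\quad|P_\beta g_\varphi|\le C|g_\varphi|\qquad\text{on }D(Y,2).
\]
\end{lemma}

\begin{proof}
(a) Fix $r>d$. By interior estimates, $g_\varphi(p)=\int K\varphi$ for compactly supported $\varphi\in L^r$, with some $K\in L^{r'}_{\rm loc}$. Taking $\varphi=(H_{\beta,z}+\varpi)^*u$ with $u\in C_0^\infty$ shows that $K\ne0$, and that $K$ solves the transposed homogeneous equation on $\R^d\setminus\{p\}$. This set is connected, so $K$ does not vanish identically on $D(0,1)$.

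(b) We may assume $\eps<\kappa_0$. In this proof, put $q=\bar z+\Tr\beta$ and $\theta=\frac12\arg q$. By Lemma~\ref{lim}, $q$ stays in a compact subset of $\C\setminus(-\infty,0]$. All estimates below are uniform in $(\beta,z)$.

\emph{Step 1: the kernel.} By Mehler's formula \eqref{mehler}, the kernel of $H_{\beta,\bar z}^{-1}$ is $e^{\frac i2y\cdot\beta y'}G(y-y')$, where
\begin{gather*}
G(y)=\int_{e^{-i\theta}\R_+}(4\pi t)^{-d/2}e^{-tq-|y|^2/(4t)}a(t,y)\,dt,\\
a(t,y)=\prod_jE(b_jt)\exp\big(-\tfrac14b_jF(b_jt)|y_j|^2\big).
\end{gather*}
Here $E(u)=2u/(1-e^{-2u})$ and
\[
F(u)=\coth u-\frac1u=\sum_{n\ge1}\frac2{u+\pi^2n^2/u}.
\]
On closed subsectors of $\{\Re u>0\}$ we have $\Re F\ge0$ and $|E|\asymp1+|u|$, while $uE'/E$, $F$ and $uF'$ are bounded. So on the ray of integration $|a|\le C(1+|t|)^{d/2}$ for all $y$, and
\begin{equation}\label{amp}
|a|\ge c,\qquad|t\partial_ta|+|\nabla_ya|\le C|a|\qquad\text{if }|y_\perp|\le4.
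\end{equation}

\emph{Step 2: the effect of $\varpi$.} On the ray,
\[
\Re\Big(tq+\frac{|y|^2}{4t}\Big)=\cos\theta\Big(|t||q|+\frac{|y|^2}{4|t|}\Big)\ge\kappa_\infty|y|.
\]
We keep the fraction $\eps/\kappa_\infty$ of this exponent and integrate, first in $y$ and then in $t$. This gives $\int|G|e^{(\kappa_\infty-\eps)|y|}dy\le C_\eps$. Hence $H_{\beta,\bar z}^{-1}$ is bounded on $e^{-(\kappa_\infty-\eps)|y|}L^\infty$. Put $g^0=H_{\beta,\bar z}^{-1}\varphi$. For large $L$, the Neumann series gives
\begin{equation}\label{neu}
|g_\varphi-g^0|\le C_\eps e^{-2\eps L}e^{-(\kappa_\infty-\eps)L}\qquad\text{on }D(Y,3).
\end{equation}

\emph{Step 3: asymptotics.} Let $y\in D(Y,4)$, so that $|y_\perp|\le4$. Substitute $t=t_0e^s$ with $t_0=|y|/(2\sqrt q)$. Then
\[
G(y)=t_0(4\pi t_0)^{-d/2}a(t_0,y)\int_\R e^{-\sqrt q|y|\cosh s}\big(1+r(s)\big)\,ds,
\]
where $|r(s)|\le C|s|e^{C|s|}$ by \eqref{amp}. The term with $r$ contributes $O(L^{-1}e^{-\kappa_\infty|y|})$ to the integral. The other term is the Bessel function
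\[
2K_0(\zeta)=\sqrt{2\pi/\zeta}\,e^{-\zeta}\big(1+O(L^{-1})\big),\qquad\zeta=\sqrt q|y|.
\]
Therefore $G=(1+O(L^{-1/2}))G_0$, where
\[
G_0(y)=c(q)|y|^{\frac{1-d}2}a(t_0,y)e^{-\sqrt q|y|},\qquad|c(q)|\asymp1.
\]
By \eqref{amp}, $|\nabla G_0|\le C|G_0|$ and $|G_0|\ge cL^{(1-d)/2}e^{-\kappa_\infty L}$ on $D(Y,4)$.

\emph{Step 4: conclusion.} Take $\varphi\ge0$ with integral $1$ and support in $D(0,r_0)$, $r_0<1$. Since $p\cdot\beta y'=(p-Y)\cdot\beta y'$,
\[
g^0(p)=G_0(p)\big(1+O(r_0)+O(L^{-1/2})\big),\qquad p\in D(Y,3).
\]
Fix $r_0$ small. By \eqref{neu}, $|g_\varphi|\asymp|G_0(Y)|$ on $D(Y,3)$ for large $L$. The potential $\A_\beta$ is bounded on this ball, because $\beta Y=0$. Interior estimates then give $|P_\beta g_\varphi|\le C|G_0(Y)|$ on $D(Y,2)$.
\end{proof}

\subsection{Propagation along a path}

\begin{proposition}\label{step}
Let $\eps>0$, and let the closed ball of radius $2\delta_0>0$ about $w_0$ lie in $\mathcal B$. There are $L>4$, $\delta\in(0,\delta_0)$, $M\ge1$ and $R$ with the following property. If $|x|\ge R$, $|x'-x|=L\rho(x)$ and $\|w-w_0\|_X\le\delta$, then there is $h\in X$ supported in $D(x',\rho(x'))$ such that $\|h\|_X\le\delta$ and
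\[
N_x(\psi_{w+h})\ge e^{-(1+\eps)\dd_M(x,x')}N_{x'}(\psi_w).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: one scatterer.} Let $f\in\mathcal T_x$ and $g=((T+w)^{-1})^*f$, so that $g\in C^1$. Let $f'\in C_0^1(D(x',\rho(x')))$ be non-zero and supported where $g\ne0$, and put $k=\overline{f'/g}\in X$. The function $\tau\mapsto\langle\psi_{w+\tau k},f\rangle$ is holomorphic for $|\tau|\le\delta/\|k\|_X$. Its derivative at $0$ is
\[
-\langle(T+w)^{-1}k\psi_w,f\rangle=-\langle k\psi_w,g\rangle=-\langle\psi_w,f'\rangle.
\]
By Cauchy's inequality, some $h=\tau k$ with $\|h\|_X=\delta$ satisfies
\begin{equation}\label{cauchy}
N_x(\psi_{w+h})\ge\delta\,|\langle\psi_w,f'\rangle|/\|k\|_X.
\end{equation}

\emph{Step 2: passage to the limit.} Put $\eps'=\eps\kappa_0/5$ and $\delta=e^{-2\eps'L}$. We take $L$ so large that $\delta<\min(\delta_0,1/(2C_0))$ and Lemma~\ref{green}(b) applies with $\eps'$. One further condition on $L$ appears in Step~3.

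Suppose the conclusion fails for $M=R=n$, at $x_n$, $x_n'=x_n+\rho_nY_n$ and $w_n$, where $\rho_n=\rho(x_n)$. Along a subsequence, $(x_n)$ has a limit $(\beta,z)$ and $Y_n\to Y$ with $|Y|=L$. By Arzel\`a--Ascoli, we may also assume that $\rho_n^2w_n(x_n+\rho_ny)\to\varpi(y)$ locally uniformly. Since $w_0=o(m)$, we have $\|\varpi\|_\infty\le\delta$.

For $\varphi\in C_0^\infty(D(0,1))$, put
\[
f_n=\rho_n^{-d}U_{x_n}^{-1}\varphi,\qquad g_n=((T+w_n)^{-1})^*f_n.
\]
Then $f_n\in C_\varphi\mathcal T_{x_n}$, with $C_\varphi$ depending only on $\varphi$. By duality, $\|g_n\|\le C\|f_n/m\|$. So the functions $\widetilde g_n=\rho_n^{d-2}U_{x_n}g_n$ are bounded in $L^2$. They solve the rescaled adjoint equations with right-hand side $\varphi$. Interior estimates and uniqueness give $\widetilde g_n\to g_\varphi$ in $C^1_{\rm loc}$.

Choose $f_n'\in\mathcal T_{x_n'}$ with $|\langle\psi_{w_n},f_n'\rangle|\ge\frac12N_{x_n'}(\psi_{w_n})$. Put $\widetilde f_n=\rho_n^dU_{x_n}f_n'$ and $P_n=-i\nabla+\A_{x_n}$. For large $n$, the function $\widetilde f_n$ is supported in $D(Y,3/2)$ and $|\widetilde f_n|+|P_n\widetilde f_n|\le2$. If $\widetilde g_n$ has no zero on its support, then $k_n=\overline{f_n'/g_n}$ satisfies
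\begin{equation}\label{knorm}
\|k_n\|_X\le C\sup_{\operatorname{supp}\widetilde f_n}\Big(\frac1{|\widetilde g_n|}+\frac{|P_n\widetilde g_n|}{|\widetilde g_n|^2}\Big).
\end{equation}
This follows from the identity $-i\nabla(f/g)=(P_nf)/g-f(P_ng)/g^2$.

\emph{Step 3: the case $\beta Y=0$.} Take $\varphi$ from Lemma~\ref{green}(b). By \eqref{cauchy} and \eqref{knorm}, for large $n$ there is an admissible $h_n$ with
\[
N_{x_n}(\psi_{w_n+h_n})\ge ce^{-(\kappa_\infty+3\eps')L}N_{x_n'}(\psi_{w_n}).
\]
The constant $c$ is independent of $L$ and $(\beta,z)$, so we may have chosen $L$ with $c\ge e^{-\eps'L}$. On the other hand, \eqref{dist} and the monotonicity of $\dd_M$ in $M$ give
\[
\liminf_{n\to\infty}(1+\eps)\dd_n(x_n,x_n')\ge(1+\eps)\kappa_\infty L\ge(\kappa_\infty+5\eps')L.
\]
This contradicts the assumed failure.

\emph{Step 4: the case $\beta Y\ne0$.} Here $d\ge2$. By Lemma~\ref{green}(a), we can cover $\overline{D(Y,2)}$ by finitely many balls such that some $g_{\varphi_i}$ has no zero on the closure of the $i$-th ball. Split $f_n'$ by a subordinate partition of unity in the variable $y$. One of the pieces carries a fixed fraction of $\langle\psi_{w_n},f_n'\rangle$. Applying \eqref{cauchy} and \eqref{knorm} to this piece, we find an admissible $h_n$ with
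\[
N_{x_n}(\psi_{w_n+h_n})\ge cN_{x_n'}(\psi_{w_n}),
\]
where $c>0$ is independent of $n$. But $\liminf\dd_n(x_n,x_n')\ge\sqrt M|\beta Y|$ for every $M$, by \eqref{dist}. So $\dd_n(x_n,x_n')\to\infty$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}(ii)]
Define $S(w)=\sup_xe^{W(x)}N_x(\psi_w)$. We show that $\ell(W)\le1$ if $S$ is finite on all of $\mathcal B$. Since $\mathcal B$ may be taken arbitrarily small, the theorem then follows from \eqref{eig} and $N_x(u)\le Cu^*(x)$.

The function $S$ is lower semicontinuous. By Baire's theorem, it is bounded on some closed ball in $\mathcal B$, with centre $w_0$ and radius $2\delta_0>0$. Fix $\eps>0$ and take $L,\delta,M,R$ from Proposition~\ref{step}. Enlarge $R$ so that $R>L+2$ and $|\nabla\rho|\le\frac12$ for $|x|\ge R-L-2$.

Let $|x|\ge R$. Choose a piecewise $C^1$ path from $x$ to $0$ whose length in the metric \eqref{metric} is at most $\dd_M(x)+1$. Put $x_0=x$. As long as $|x_j|\ge R$, let $x_{j+1}$ be the last point of the path in $\overline{D(x_j,L\rho(x_j))}$. Then $|x_{j+1}-x_j|=L\rho(x_j)$. The process stops at some $x_n$ with $|x_n|<R$, and
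\[
\sum_{j<n}\dd_M(x_j,x_{j+1})\le\dd_M(x)+1.
\]
The balls $D(x_j,\rho(x_j))$ are pairwise disjoint. Indeed, $|x_k-x_j|\ge L\rho(x_j)$ for $k>j$, whereas an intersection would force $|x_k-x_j|\le4\rho(x_j)$.

Starting from $w_0$, apply Proposition~\ref{step} to the pairs $(x_j,x_{j+1})$ for $j=n-1,\dots,0$. The successive perturbations have disjoint supports, so their sum always has norm at most $\delta$. We obtain $w$ with $\|w-w_0\|_X\le\delta$ and
\[
N_x(\psi_w)\ge e^{-(1+\eps)(\dd_M(x)+1)}\min_{|x'|\le R}N_{x'}(\psi_{w_0}).
\]
The minimum is positive, and $S(w)$ is bounded independently of $x$. Hence $W(x)\le(1+\eps)\dd_M(x)+C$ for $|x|\ge R$. Since $\dd_M(x)\to\infty$, we get $\ell(W)\le1+\eps$, and $\eps$ was arbitrary.
\end{proof}

\appendix
\section{Reminders of elliptic theory and Landau Hamiltonians}\label{App}

\subsection*{Interior estimates}
Let $u\in L^s_{\rm loc}$, $s>1$, solve $-\Delta u+b\cdot\nabla u+cu=f$ in a ball $D$, where $b\in C^1(\overline D)$, $c\in L^\infty$ and $f\in L^r$ with $d<r<\infty$. Then $u\in W^{2,r}_{\rm loc}(D)$. On smaller balls $D'$,
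\[
\|u\|_{W^{2,r}(D')}\le C\big(\|u\|_{L^2(D)}+\|f\|_{L^r(D)}\big),
\]
with $C$ uniform for bounded families of coefficients. This follows by bootstrapping the $L^p$ estimates for $\Delta$ \cite[Ch.~9]{GT}. The space $W^{2,r}(D')$ embeds compactly in $C^1(\overline{D'})$.

\subsection*{Unique continuation}
A solution with $f=0$ on a connected open set vanishes identically if it vanishes on a non-empty open subset \cite[Thm.~17.2.6]{Ho}.

\subsection*{Constant fields}
See, e.g., \cite{AHS}. Split $(\ker\beta)^\perp$ into orthogonal planes on which $\beta$ has eigenvalues $\pm ib_j$ with $b_j>0$, and let $y_j$ be the corresponding components of $y$. Then $\Tr\beta=\sum b_j$. The operator $P_\beta^2$ is essentially self-adjoint on $C_0^\infty$. It is the sum of $-\Delta$ on $\ker\beta$ and a Landau Hamiltonian on $(\ker\beta)^\perp$.

The latter has eigenvalues $\sum(2n_j+1)b_j$, $n_j\ge0$. It has a family of eigenfunctions whose linear span consists of all polynomials times $\exp(-\frac14\sum b_j|y_j|^2)$. For $\Re t>0$, the kernel of $e^{-tP_\beta^2}$ is $e^{\frac i2y\cdot\beta y'}p_t(y-y')$, where
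\begin{equation}\label{mehler}
p_t(y)=\frac{e^{-|y_\parallel|^2/(4t)}}{(4\pi t)^{d/2}}\prod_j\frac{b_jt}{\sinh b_jt}\,e^{-\frac14b_j\coth(b_jt)|y_j|^2}.
\end{equation}

\end{document}
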